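\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SW}{\mathsf{SW}}
\newcommand{\TM}{\mathsf{TwoMetric}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds and a Dichotomy for Compact Policy Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory the routers of an $n$-node network need when preferred paths are chosen by a routing algebra. For policies that are not isotone, such as shortest-widest path routing, the known bounds were $\widetilde\Omega(n)$ and $\widetilde O(n^2)$ bits per router. R\'etv\'ari, Guly\'as, Heszberger, Csernai and B\'ir\'o [PODC 2011] asked whether the linear bound is tight. We show that the answer depends on the policy. The optimal table size is:
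\begin{itemize}
\item $\Theta(n\log n)$ bits for shortest-widest paths, where the upper bound uses an $O(\log^2 n)$-bit header written once by the source;
\item $\Theta(n^2\log n)$ bits for shortest-widest paths with any prescribed stretch, if the header contains only the source and destination addresses;
\item $\Omega(n^2)$ bits for minimizing the larger of two additive metrics, even with unbounded, rewritable headers; and
\item $\Theta(n^2\log d)$ bits for minimizing the number of shared risk groups in networks of maximum degree $d$, again with unbounded headers.
\end{itemize}
We also characterize the monotone algebras that admit sublinear tables: they are exactly the idempotent algebras of finite width. These admit tables of $O(n^\eps)$ bits for every $\eps>0$, and all other monotone algebras require $\Omega(n)$ bits.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

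The theory of compact routing asks how small the forwarding tables of a network can be. For shortest paths, the answer is $\Theta(n\log n)$ bits per router~\cite{GP96}, and much less suffices if routes may be stretched~\cite{PU89,TZ01}. However, networks also rank paths by bandwidth, by exposure to failures, or by several criteria at once. Routing algebras~\cite{Sob02} provide a common language for these policies.

R\'etv\'ari, Guly\'as, Heszberger, Csernai and B\'ir\'o~\cite{RGHCB} initiated the study of table size as a function of the algebra. Their work left open the memory needed by policies that cannot be implemented by destination-based forwarding, as well as the exact boundary between policies that scale and policies that do not. We address these problems in Sections~\ref{sec:intro-noniso} and~\ref{sec:intro-comp}, respectively.

\subsection{Non-Isotone Policies}\label{sec:intro-noniso}

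\begin{definition}[Routing Algebras]
A \emph{routing algebra} consists of a set $W$ of weights, an additional element $\phi$, a commutative and associative operation $\oplus$ on $W\cup\{\phi\}$, and a total order $\preceq$ on $W\cup\{\phi\}$. The element $\phi$ is largest and satisfies $x\oplus\phi=\phi$ for all $x$. The algebra is
\begin{itemize}
\item \emph{monotone} if $x\preceq x\oplus y$ for all $x,y$,
\item \emph{isotone} if $x\preceq y$ implies $x\oplus z\preceq y\oplus z$, and
\item \emph{regular} if it is both monotone and isotone.
\end{itemize}
A \emph{network} is a simple undirected graph with edge weights in $W$. The weight of a path is the $\oplus$-sum of its edge weights, and the path is \emph{usable} if this is not $\phi$. A \emph{preferred} $s$--$t$ path is a usable $s$--$t$ path of smallest weight.
\end{definition}

We consider three monotone algebras that are not isotone.
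\begin{itemize}
\item $\SW$ (\emph{shortest-widest paths}~\cite{WC96}). Each edge has a positive bandwidth and a positive length. The bandwidth of a path is the minimum over its edges, and its length is the sum. Larger bandwidth is preferred, and ties go to the shorter path.
\item $\TM$ (\emph{two additive metrics}, cf.~\cite{Jaf84}). Weights are pairs of positive integers and are added coordinatewise. Pairs are ordered by their larger coordinate.
\item $\Risk$ (\emph{shared risk groups}~\cite{CDPRV07}). Weights are finite sets of integers and are combined by union. Sets are ordered by cardinality.
\end{itemize}
In the last two algebras, ties between distinct weights can be broken in any fixed way.

A routing scheme gives each node an $O(\log n)$-bit address and a table. A router uses its table and the packet's header to select an outgoing edge, and it may change the header. We call a scheme \emph{static} if the header always consists of just the source and destination addresses. The formal model is in Section~\ref{sec:prelim}.

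For a regular algebra, the preferred paths to a destination can be chosen to form a tree~\cite{Sob02}. One entry per destination then suffices, for $O(n\log d)$ bits per router when the maximum degree is $d$. Without isotonicity, the correct next hop may depend on the source too. The only general upper bound in~\cite{RGHCB}, even for $\SW$, is the \emph{trivial scheme}, which stores one entry per source--destination pair and uses $O(n^2\log d)$ bits. The lower bound proved there is $\Omega(n)$. The following two questions ask whether it is tight.

\begin{open}[\cite{RGHCB}]\label{open:sw}
Can shortest-widest path routing be implemented with tables of essentially linear size?
\end{open}

\begin{open}[\cite{RGHCB}]\label{open:general}
Is the linear lower bound tight for non-isotone algebras in general?
\end{open}

Later work~\cite{GRHA15} studied the scalability of several further policy models, but to our knowledge both questions have remained open. Table~\ref{tab:bounds} compares the previous bounds with ours.

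\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
Setting & Previous lower bound & Previous upper bound & This paper\\
\hline\hline
$\SW$ & $\Omega(n\log n)$ & $O(n^2\log n)$ & $\Theta(n\log n)$\\
$\SW$, static, any stretch & $\widetilde\Omega(n)$ & $O(n^2\log n)$ & $\Theta(n^2\log n)$\\
$\TM$ & $\Omega(n\log n)$ & $O(n^2\log n)$ & $\Omega(n^2)$\\
Worst monotone algebra & $\Omega(n\log d)$ & $O(n^2\log d)$ & $\Theta(n^2\log d)$\\
\hline
\end{tabular}
\caption{Worst-case table size in bits. The previous lower bound in the second row is from~\cite{RGHCB}, and the others are inherited from shortest paths~\cite{GP96}. All previous upper bounds come from the trivial scheme.}
\label{tab:bounds}
\end{table}

As in~\cite{RGHCB}, a route for $\SW$ has \emph{stretch} $\alpha$ if it has the same bandwidth as a preferred path and at most $\alpha$ times its length.

\begin{theorem}[Main Result 1]\label{thm:main1}
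The optimal table size for shortest-widest path routing on $n$-node networks is:
\begin{enumerate}
\item (Theorem~\ref{thm:sw}) $\Theta(n\log n)$ bits for general schemes, and
\item (Theorem~\ref{thm:static}) $\Theta(n^2\log n)$ bits for static schemes, for any given stretch $\alpha=\alpha(n)\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Result 2]\label{thm:main2}
Even with unbounded headers, there are $n$-node networks on which the average table has:
\begin{enumerate}
\item (Theorem~\ref{thm:two}) $\Omega(n^2)$ bits for $\TM$, and
\item (Theorem~\ref{thm:risk}) $\Omega(n^2\log d)$ bits for $\Risk$, with maximum degree $d$, for any $3\le d\le n/2$.
\end{enumerate}
\end{theorem}

\paragraph{Remark.} The lower bound for $\TM$ uses weights with $O(n)$ bits, and it is a logarithmic factor below the trivial upper bound. The other bounds in Theorems~\ref{thm:main1} and~\ref{thm:main2} are tight up to constant factors.

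\medskip\noindent
These theorems resolve the two questions as follows.
\begin{itemize}
\item The answer to Open Question~\ref{open:sw} is yes. In the worst case, shortest-widest paths need asymptotically the same memory as shortest paths.
\item This saving depends on the header. Allowing the source to write $O(\log^2 n)$ bits reduces the largest table by a factor of $\Theta(n)$, and no amount of stretch can substitute for it.
\item The answer to Open Question~\ref{open:general} is no. Two additive metrics already force quadratic tables, and for $\Risk$ the trivial scheme is optimal.
\end{itemize}

\subsection{Compressible Policies}\label{sec:intro-comp}

\begin{definition}[Compressibility~\cite{RGHCB}]
An algebra is \emph{compressible} if it has a routing scheme with $O(\log n)$-bit addresses and $o(n)$-bit tables.
\end{definition}

An algebra is \emph{selective} if $x\oplus y\in\{x,y\}$ for all $x,y\in W$. It was shown in~\cite{RGHCB} that monotone selective algebras admit $O(\log n)$-bit tables. In the other direction, that paper proves an $\Omega(n)$ lower bound for algebras containing a subalgebra in which $x\prec x\oplus y\prec\phi$ for all $x,y$. Many algebras satisfy neither condition, and the necessity of these conditions was left open even for regular algebras.

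\begin{open}[\cite{RGHCB}]\label{open:comp}
Which routing algebras are compressible?
\end{open}

An algebra is \emph{idempotent} if $x\oplus x=x$ for all $x\in W$. In that case, we write $x\sqsubseteq y$ when $x\oplus y=y$. This is a partial order, and the \emph{width} of the algebra is the supremum of the sizes of antichains in $(W,\sqsubseteq)$. The selective algebras are precisely the idempotent algebras of width one.

\begin{theorem}[Main Result 3]\label{thm:main3}
A monotone algebra is compressible if and only if it is idempotent and has finite width. More precisely:
\begin{enumerate}
\item If it is idempotent and has finite width, then for every constant $\eps>0$ it has a scheme with $O(\log n)$-bit addresses and $O(n^\eps)$-bit tables. It also has a scheme in which addresses and tables both have $O(\log^2 n)$ bits.
\item Otherwise, every scheme has average table size $\Omega(n)$ on some network, even if addresses may have $o(n)$ bits.
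\end{enumerate}
\end{theorem}

This answers Open Question~\ref{open:comp} for all monotone algebras. For example, one bottleneck metric is compressible, but two independent bottleneck metrics compared lexicographically are not, since pairs of numbers contain infinite antichains. For regular algebras the condition simplifies.

\begin{corollary}\label{cor:regular}
A regular algebra admits $O(\log n)$-bit tables if it is selective, and requires $\Omega(n)$-bit tables otherwise.
\end{corollary}

\section{Technical Overview}

\subsection{Shortest-Widest Paths}

\paragraph{Upper Bound.}
As the bandwidth threshold decreases, connected components merge. The preferred path between two nodes is a shortest path in the first component that contains both. Keeping all shortest path trees in every component would take quadratic space per router.

However, one endpoint always lies outside the largest of the components being merged. It is therefore enough to keep trees rooted at such nodes, provided we can route in each tree in both directions. A telescoping sum shows that each router belongs to fewer than $n$ of these trees. Routing toward a root takes one port per tree. To route away from a root, we store the entire tree at the root and let it write a short description of the path into the header. This is affordable because the trees rooted at one node grow geometrically in size.

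\paragraph{Static Lower Bound.}
We connect many sources to one hub, using a different bandwidth for each source. Each target has one incident edge of each bandwidth, and the hub must know where all of these edges are. Lengths grow geometrically with bandwidth, and any wrong decision forces the route onto an edge of higher bandwidth. Weights of this form appear in the linear lower bound of~\cite{RGHCB}. Hoppenworth, Xu and Xu~\cite{HXX25} use the same principle, that every deviation must meet a heavier weight class, to obtain lower bounds for directed preservers with arbitrary stretch.

\subsection{Quadratic Lower Bounds}

With unbounded headers, routers can pass information to each other, so we bound their total memory. We need a family of networks in which $\Theta(n^2)$ preferred paths each encode $\Omega(n)$ independent bits.

For $\TM$, we start with a chain of binary choices whose values are powers of two. This is the classical source of exponentially many Pareto-optimal paths~\cite{Han80}. All pairs share the same chain, but each pair has a private edge that creates an imbalance between the two metrics. Its preferred path must cancel that imbalance, and in doing so it spells out the imbalance in binary. For $\Risk$, we show that the preferred paths between leaves can be prescribed arbitrarily.

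\subsection{The Dichotomy}

In an idempotent algebra, a chain of weights defines a nested family of subgraphs, and one forest captures connectivity in all of them. Finite width therefore gives a constant number of forests that contain a preferred path for every pair. A separator decomposition lets the source select the right forest. In any other monotone algebra, we can make every edge of a dense bipartite graph the unique preferred path between its endpoints. A router must then store a minimal perfect hash function for its neighbors, which takes $\Omega(n)$ bits.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item We write $[q]=\{1,\dots,q\}$. Logarithms have base two unless indicated otherwise.
\item Paths are simple, and $E(P)$ is the edge set of a path $P$.
\item Networks need not be connected. Constructions with fewer than $n$ nodes are padded with isolated nodes, and $n$ is assumed to be sufficiently large.
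\end{itemize}

\subsection*{Definitions}

We use the routing function model, as in~\cite{GP96,RGHCB}.

\begin{definition}[Routing Schemes]
Given an $n$-node network, a \emph{routing scheme} assigns to each node $v$ two binary strings, its \emph{address} and its \emph{table}. It also numbers the edges at $v$ by \emph{ports} $1,\dots,\deg(v)$.

A packet from $s$ to $t\ne s$ starts at $s$, with the addresses of $s$ and $t$ as its header. At each node, a function that is independent of the network reads $n$, the node's table and the header. It either delivers the packet or returns a port and a new header. Whenever a usable $s$--$t$ path exists, the packet must follow a preferred path (or, for stretch $\alpha$, a path of stretch $\alpha$).

The \emph{table size} is the maximum length of a table. The scheme is \emph{static} if it never changes the header. Unless stated otherwise, addresses have $O(\log n)$ bits.
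\end{definition}

Our lower bounds put no restriction on computation, and they let the scheme choose the ports. The schemes that we construct work with any port numbering. We will repeatedly use the following count.

\begin{lemma}\label{lem:count}
There are at most $2^{2L+2n}$ lists of $2n$ binary strings with total length at most $L$.
\end{lemma}
\begin{proof}
The lengths can be chosen in $\binom{L+2n}{2n}\le 2^{L+2n}$ ways, and then the contents in at most $2^L$ ways.
\end{proof}

The same bound applies to lists of any fixed number of strings below $2n$, by padding with empty strings.

\section{Optimal Tables for Shortest-Widest Paths}

\begin{theorem}\label{thm:sw}
There is a routing scheme for $\SW$ with $O(n\log n)$-bit tables, $\lceil\log n\rceil$-bit addresses and $O(\log^2 n)$-bit headers, in which only the source changes the header. Every routing scheme for $\SW$ has table size $\Omega(n\log n)$.
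\end{theorem}

\subsection{Ingredient 1: A Small Family of Trees}

Let $G$ be the network. We treat its components separately, so assume that $G$ is connected. For $b>0$, let $G_{\ge b}$ be the spanning subgraph formed by the edges of bandwidth at least $b$.

A \emph{cluster} is the vertex set of a component of some $G_{\ge b}$. The distinct clusters form a rooted tree under inclusion, which we call the \emph{hierarchy}. Its leaves are the singletons, and every other cluster is partitioned into at least two children. Thus there are fewer than $2n$ clusters. For each non-singleton cluster $X$, we make the following definitions.
\begin{itemize}
\item Let $b(X)$ be the largest $b$ for which $X$ is a component of $G_{\ge b}$. Let $G_X$ be the subgraph of $G_{\ge b(X)}$ induced by $X$.
\item Designate one child of $X$ of maximum size as its \emph{main child}. Let $R(X)$ be the set of nodes of $X$ outside the main child.
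\item For every $r\in R(X)$, fix a tree $T_{X,r}$ of shortest paths from $r$ in $G_X$, with respect to length.
\end{itemize}

\begin{claim}\label{clm:cover}
Let $s\ne t$, and let $X$ be the smallest cluster containing both. At least one $r\in\{s,t\}$ lies in $R(X)$. For any such $r$, the $s$--$t$ path in $T_{X,r}$ is preferred.
\end{claim}
\begin{proof}
The nodes $s,t$ belong to different children of $X$, so they are not both in the main child.

Suppose that some $s$--$t$ path has bandwidth $b>b(X)$. The component of $G_{\ge b}$ containing it is a cluster contained in $X$. It differs from $X$ by the definition of $b(X)$, which contradicts the choice of $X$. The maximum bandwidth of an $s$--$t$ path is therefore $b(X)$, and the paths attaining it are exactly the $s$--$t$ paths in $G_X$. Since $G_X$ is undirected and $r$ is one of the two endpoints, $T_{X,r}$ contains a shortest such path.
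\end{proof}

\begin{claim}\label{clm:load}
Each node $v$ belongs to at most $n-1$ of the trees $T_{X,r}$. The trees rooted at $v$ have at most $2n$ nodes in total.
\end{claim}
\begin{proof}
Let $\{v\}=X_0\subset X_1\subset\dots\subset X_k$ be the clusters containing $v$. The main child of $X_i$ is at least as large as $X_{i-1}$. Hence the number of trees containing $v$ is
\[
\sum_{i=1}^k|R(X_i)|\le\sum_{i=1}^k\bigl(|X_i|-|X_{i-1}|\bigr)=n-1.
\]
If $v\in R(X_i)$, then $X_{i-1}$ is not the main child of $X_i$, so $|X_i|\ge2|X_{i-1}|$. Each tree rooted at $v$ is thus at least twice as large as the previous one. Their sizes sum to at most $2n$.
\end{proof}

\subsection{Ingredient 2: Routing Away From a Root}

We use heavy paths~\cite{ST83}, as in the tree routing schemes of~\cite{FG01,TZ01}. In each tree $T_{X,r}$, every non-leaf node chooses a child with a largest subtree. The edge to this child is \emph{heavy}, and the edges to its other children are \emph{light}. Descending along a light edge at least halves the size of the current subtree. A path starting at the root therefore has at most $\log n$ light edges.

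The \emph{exception list} of such a path records, for each light edge, its upper endpoint and its port at that endpoint. The list has $O(\log^2 n)$ bits.

\subsection{Main Construction}

\paragraph{Addresses and Tables.}
Number the nodes arbitrarily, and use these numbers as addresses. A node $v$ stores:
\begin{enumerate}
\item its own address, and the hierarchy with all main children marked;
\item for every tree $T_{X,r}$ containing $v$, the port to its parent and the port of its heavy edge, where these exist; and
\item every tree $T_{X,v}$ rooted at $v$, including the heavy edges and the ports of all tree edges.
\end{enumerate}
The first item takes $O(n\log n)$ bits. By Claim~\ref{clm:load}, so do the other two.

\paragraph{Forwarding.}
Consider a packet from $s$ to $t$ at a node $v$. If $v=t$, the packet is delivered. Otherwise $v$ uses the hierarchy to find the smallest cluster $X$ containing $s$ and $t$.
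\begin{itemize}
\item If $t\in R(X)$, then $v$ sends the packet to its parent in $T_{X,t}$.
\item If $t\notin R(X)$, then $s\in R(X)$. When $v=s$, it first appends to the header the exception list of the $s$--$t$ path in $T_{X,s}$. If $v$ occurs in the list, it uses the listed port. If not, it uses its heavy edge in $T_{X,s}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
In both cases the packet follows the $s$--$t$ path in the indicated tree, which is preferred by Claim~\ref{clm:cover}. This proves the upper bound.

When all bandwidths are equal, $\SW$ is shortest path routing, for which the $\Omega(n\log n)$ bound is due to Gavoille and P\'erenn\`es~\cite{GP96}. We include a short proof in our model. Suppose that addresses have at most $c\log n$ bits and tables have at most $B$ bits. Let $p$ be a constant, let $\tau=\lfloor n/3\rfloor$, and let $q=\lfloor\tau/p\rfloor$.

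Take $p$ sources, each with $q$ private neighbors, and $\tau$ targets. Join each target to exactly one private neighbor of each source, and give every edge bandwidth and length $1$. There are $q^{p\tau}$ such networks. In each of them, the unique preferred path from a source to a target has two edges. The network is therefore determined by all addresses together with the tables and port numberings of the sources. By Lemma~\ref{lem:count},
\[
q^{p\tau}\le (q!)^p\cdot 2^{2(pB+cn\log n)+2n}.
\]
Since $(q!)^p\le q^\tau$, we get $2pB\ge(p-1)\tau\log q-2cn\log n-2n$. Choosing $p$ sufficiently large in terms of $c$ gives $B=\Omega(n\log n)$.
\end{proof}

\section{Static Shortest-Widest Path Lower Bound}

\begin{theorem}\label{thm:static}
For any $\alpha=\alpha(n)\ge1$, every static routing scheme for $\SW$ with stretch $\alpha$ has table size $\Omega(n^2\log n)$.
\end{theorem}

The trivial scheme is static and has stretch $1$, so this bound is tight.

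\subsection*{Construction}

Let $q=\lfloor(n-1)/3\rfloor$, and let $K>3\alpha$ be an integer. We define one network for each list of permutations $\pi_1,\dots,\pi_q$ of $[q]$.

\paragraph{Vertex Set.} There is a hub $v$, together with sources $s_1,\dots,s_q$, middle nodes $a_1,\dots,a_q$, and targets $t_1,\dots,t_q$.

\paragraph{Edge Set.} For all $b,i,j\in[q]$, we include:
\begin{itemize}
\item the edge $s_bv$, with bandwidth $b$ and length $1$;
\item the edge $va_i$, with bandwidth $q$ and length $1$; and
\item the edge $a_it_j$, with bandwidth $\pi_j(i)$ and length $K^{\pi_j(i)}$.
\end{itemize}

\subsection*{Analysis}

\begin{claim}\label{clm:static}
The only $s_b$--$t_j$ path of stretch $\alpha$ is $(s_b,v,a_i,t_j)$, where $i=\pi_j^{-1}(b)$.
\end{claim}
\begin{proof}
This path has bandwidth $b$, which is the maximum possible because $s_bv$ is the only edge at $s_b$. Its length is $2+K^b\le3K^b$.

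Let $P$ be another $s_b$--$t_j$ path of bandwidth $b$. We show that $P$ uses an edge between a middle node and a target whose bandwidth exceeds $b$. If $P$ has three edges, then its last edge is such an edge, since $\pi_j$ is a permutation. Otherwise, $P$ cannot return to $v$, so it passes through a target $t_{j'}\ne t_j$. Its two edges at $t_{j'}$ have distinct bandwidths, both at least $b$, and one of them exceeds $b$.

In either case, $P$ has length at least $K^{b+1}>3\alpha K^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
In a static scheme, the packet from $s_b$ to $t_j$ reaches $v$ with only these two addresses in its header. By Claim~\ref{clm:static}, the port chosen by $v$ leads to $a_{\pi_j^{-1}(b)}$. Thus the addresses, the table of $v$ and the port numbering at $v$ determine all $q$ permutations. If the table size is $B$, then Lemma~\ref{lem:count} gives
\[
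(q!)^q\le(2q)!\cdot2^{2B+O(n\log n)}.
\]
It follows that $B=\Omega(n^2\log n)$.
\end{proof}

\section{Quadratic Lower Bounds with Unbounded Headers}

Both results in this section rely on the same counting argument.

\begin{lemma}\label{lem:decode}
Fix an $n$-node graph of maximum degree at most $d$ and a set of pairs of its nodes. Suppose there are $F$ weightings of the graph such that each pair has a unique preferred path in each weighting, and no two weightings have the same list of preferred paths. Then, for every routing scheme, one of these weightings has tables of total length at least
\[
\tfrac12\log F-\tfrac12nd\log d-O(n\log n).
\]
\end{lemma}
\begin{proof}
Given all tables, addresses and port numberings, we can simulate every packet and so identify the weighting. There are at most $(d!)^n\le2^{nd\log d}$ port numberings. If tables and addresses always have total length at most $L$, then Lemma~\ref{lem:count} gives $F\le2^{nd\log d+2L+2n}$. The addresses account for $O(n\log n)$ bits of $L$.
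\end{proof}

\subsection{Two Additive Metrics}

\begin{theorem}\label{thm:two}
Every routing scheme for $\TM$ has tables of total length $\Omega(n^3)$ on some $n$-node network with $O(n)$-bit weights.
\end{theorem}

Let $q=\lfloor(n-1)/6\rfloor$, $K=2^q$ and $M=(q+1)K$. We define one network for each matrix $z\in\{0,\dots,K-1\}^{q\times q}$.

\paragraph{Vertex Set.} The graph has $6q+1$ nodes, arranged in the consecutive layers
\[
S,\ U,\ \{x_0\},\ Y_0,\ \{x_1\},\ Y_1,\ \dots,\ Y_{q-1},\ \{x_q\},\ T.
\]
Here $S=\{s_1,\dots,s_q\}$, $U=\{u_1,\dots,u_q\}$, $T=\{t_1,\dots,t_q\}$ and $Y_\ell=\{y_\ell^0,y_\ell^1\}$.

\paragraph{Edge Set.} Every two nodes in consecutive layers are adjacent. Each edge $e$ receives an integer \emph{tag} $g(e)$. We set
\[
g(s_iu_j)=-z_{ij},\qquad g(u_jx_0)=-jK,\qquad g(x_\ell y_\ell^1)=2^\ell,\qquad g(x_qt_j)=jK,
\]
and all other tags are $0$. The weight of $e$ is $(M+g(e),\,M-g(e))$. Since $|g(e)|<M$, both coordinates are positive integers with $O(n)$ bits.

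\paragraph{Critical Paths.} Let $P_{ij}$ be the path that starts with $s_i,u_j,x_0$, traverses the remaining layers in order, and ends at $t_j$. In layer $Y_\ell$ it visits $y_\ell^\beta$, where $\beta$ is the coefficient of $2^\ell$ in the binary expansion of $z_{ij}$. This path has $h=2q+3$ edges.

\begin{claim}\label{clm:two}
The path $P_{ij}$ has weight $(hM,hM)$. Every other $s_i$--$t_j$ path has a coordinate larger than $hM$.
\end{claim}
\begin{proof}
A path with $k$ edges and tag sum $\gamma$ has weight $(kM+\gamma,\,kM-\gamma)$, so its larger coordinate is $kM+|\gamma|$. Every $s_i$--$t_j$ path has $k\ge h$. It remains to show that $P_{ij}$ is the only one with $k=h$ and $\gamma=0$.

A path with $k=h$ visits each layer once. It is specified by its node $u_{j'}\in U$ and by the number $c\in\{0,\dots,K-1\}$ encoded by its choices in the layers $Y_\ell$. Its tag sum is
\[
\gamma=(j-j')K+(c-z_{ij'}).
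\]
Since $|c-z_{ij'}|<K$, this is zero exactly when $j'=j$ and $c=z_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Claim~\ref{clm:two}, $P_{ij}$ is the unique preferred $s_i$--$t_j$ path. It determines $z_{ij}$, and the underlying graph does not depend on $z$. Apply Lemma~\ref{lem:decode} with $F=K^{q^2}=2^{q^3}$ and $d=n$.
\end{proof}

\paragraph{Remark.} The same networks give the same bound for two constrained versions of the problem. If a route only has to keep both metrics at most $hM$, then $P_{ij}$ is the only feasible path. If it must minimize the second metric while keeping the first at most $hM$, then $P_{ij}$ is again the unique solution, because Claim~\ref{clm:two} shows that every other feasible path has second coordinate larger than $hM$.

\subsection{Shared Risk Groups}

\begin{theorem}\label{thm:risk}
Let $3\le d\le n/2$. Every routing scheme for $\Risk$ has tables of total length $\Omega(n^3\log d)$ on some $n$-node network of maximum degree $d$.
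\end{theorem}

\paragraph{The Graph.}
Let $q=\lfloor n/8\rfloor$ and $k=\lfloor n/(2d)\rfloor\ge n/(4d)$. Take $k$ cliques on $d$ nodes each, and choose distinct entry and exit nodes in every clique. Join the exit of each clique to the entry of the next. Add two full binary trees, one with leaves $s_1,\dots,s_q$ and the other with leaves $t_1,\dots,t_q$. Join the first root to the first entry, and the second root to the last exit. This graph has at most $kd+4q\le n$ nodes and maximum degree $d$.

Each clique contains at least $\max\{2,(d-2)!\}=2^{\Omega(d\log d)}$ paths from its entry to its exit. Every pair $(s_i,t_j)$ is therefore joined by $2^{\Omega(n\log d)}$ paths.

\paragraph{The Weights.}
Choose an arbitrary $s_i$--$t_j$ path $P_{ij}$ for each $(i,j)\in[q]^2$. Identify $[q]^2$ with a set of integers, and give an edge $e$ the weight
\[
w(e)=\{(i,j)\in[q]^2: e\notin E(P_{ij})\}.
\]

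\begin{claim}\label{clm:risk}
The path $P_{ij}$ is the unique preferred $s_i$--$t_j$ path.
\end{claim}
\begin{proof}
The weight of an $s_i$--$t_j$ path $Q$ omits $(i',j')$ exactly when $E(Q)\subseteq E(P_{i'j'})$. Since $s_i$ and $t_j$ have degree one, they can only be endpoints of $P_{i'j'}$. The containment thus forces $(i',j')=(i,j)$, and then $Q=P_{ij}$. So the weight of $P_{ij}$ has $q^2-1$ elements, and the weight of every other $s_i$--$t_j$ path has $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
The $q^2$ paths can be chosen independently. By Claim~\ref{clm:risk}, Lemma~\ref{lem:decode} applies with $\log F=\Omega(q^2n\log d)=\Omega(n^3\log d)$.
\end{proof}

\section{Characterization of Compressible Algebras}

We now prove Theorem~\ref{thm:main3}. Throughout this section the algebra is monotone. If it is also idempotent, then $x\oplus y$ is the least upper bound of $x$ and $y$ under $\sqsubseteq$. Monotonicity then gives
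\begin{equation}\label{eq:orders}
x\sqsubseteq y\quad\Longrightarrow\quad x\preceq x\oplus y=y.
\end{equation}

\subsection{Ingredient 1: Covering Preferred Paths by Forests}

\begin{lemma}\label{lem:forests}
Suppose that the algebra is idempotent and has width $k<\infty$. Every network contains at most $k$ forests, each with its edges marked by elements of $W$, with the following property. Let $s\ne t$ be joined by a usable path. Then some forest connects them. Moreover, if we choose a forest in which the largest mark on the $s$--$t$ path is smallest (both under $\preceq$), then its $s$--$t$ path is preferred.
\end{lemma}
\begin{proof}
The weights of the usable paths form a finite subset of $W$ with no antichain of size $k+1$. By Dilworth's theorem~\cite{Dil50}, this subset can be partitioned into at most $k$ chains. We build one forest for each chain $c_1\sqsubseteq\dots\sqsubseteq c_r$.

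Let $G_i$ be the spanning subgraph formed by the edges $e$ with $w(e)\sqsubseteq c_i$. These subgraphs are nested. Start with a maximal forest in $G_1$, extend it to a maximal forest in $G_2$, and continue up to $G_r$. Mark the edges added in step $i$ with $c_i$.

By~\eqref{eq:orders}, the two orders agree on the chain. If the largest mark on a forest path is $c_i$, then all its edges lie in $G_i$. Its weight $x$ therefore satisfies $x\sqsubseteq c_i$, and hence $x\preceq c_i$.

Now let $w^*$ be the weight of a preferred $s$--$t$ path. It equals $c_i$ in one of the chains, and all edges of that path lie in the corresponding $G_i$. The forest of this chain thus connects $s$ and $t$ using marks at most $w^*$. Consequently, the forest chosen in the statement also has all marks on its $s$--$t$ path at most $w^*$. By the previous paragraph, that path has weight at most $w^*$, so it is preferred.
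\end{proof}

\subsection{Ingredient 2: Path Maxima and Routing in a Forest}

The next lemma is a version, with larger branching factor, of the separator-based labels for path maxima in~\cite{KKKP04}.

\begin{lemma}\label{lem:labels}
Let $F$ be a forest in an $n$-node network, with an $O(\log n)$-bit integer rank on each edge. Let $2\le b\le n$ be an integer and let $h=1+\log_b n$. The nodes can be given labels of $O(h\log n)$ bits and tables of $O(bh\log n)$ bits with the following property. For $v\ne t$, the table of $v$ and the label of $t$ determine whether $F$ has a $v$--$t$ path and, if so, the first port and the largest rank on that path.
\end{lemma}
\begin{proof}
We first show that every tree $P$ has a nonempty set $Z(P)$ of at most $2b$ nodes such that each component of $P-Z(P)$ has at most $|P|/b$ nodes and at most two neighbors in $Z(P)$.

Root $P$. While more than $|P|/b$ nodes remain, select a deepest node whose remaining subtree has more than $|P|/b$ nodes, and discard that subtree. This selects at least one and fewer than $b$ nodes. Removing only the selected nodes from $P$ leaves components of size at most $|P|/b$. Let $Z(P)$ be the closure of the selected nodes under lowest common ancestors, which at most doubles their number. A component of $P-Z(P)$ has at most one neighbor above it. It also has at most one neighbor below it, since the lowest common ancestor of two such neighbors would lie in the component.

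Call each tree of $F$ a \emph{piece}. Recursively, for every piece $P$, call each component of $P-Z(P)$ a piece. Every node belongs to at most $h$ pieces. There are at most $n$ pieces, since the sets $Z(P)$ are nonempty and disjoint.

For $t\in P$, define the \emph{gates} of $t$ in $P$ as follows. If $t\in Z(P)$, its only gate is $t$. Otherwise, its gates are the at most two neighbors in $Z(P)$ of its component of $P-Z(P)$. Define the \emph{summary} of a path to consist of its endpoints, its number of edges, its first port and its largest rank. The last two fields are empty for a path with no edges.
\begin{itemize}
\item For every piece $P$ containing $v$, the table of $v$ stores the identifier of $P$ and the summaries of the paths from $v$ to all nodes of $Z(P)$.
\item For every piece $P$ containing $t$, the label of $t$ stores the identifier of $P$ and the summaries of the paths to $t$ from its gates in $P$.
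\end{itemize}
These have the stated sizes.

The nodes $v,t$ are connected exactly when they share a piece. In that case, let $P$ be their smallest common piece. The $v$--$t$ path lies in $P$ and meets $Z(P)$, and its last node in $Z(P)$ is a gate of $t$. Choose a gate $z$ that minimizes the total number of edges on the $v$--$z$ and $z$--$t$ paths. Since $P$ is a tree and some gate lies on the $v$--$t$ path, $z$ lies on this path too. The two summaries through $z$ give its first port and its largest rank.
\end{proof}

\subsection{Lower Bound for the Remaining Algebras}

The count in the next proof is the standard one for families of perfect hash functions~\cite{FK84}.

\begin{lemma}\label{lem:linear}
Suppose that the algebra is not idempotent, or that it is idempotent and has infinite width. Then every routing scheme, with addresses of any length, uses $\Omega(n^2)$ bits of tables and addresses in total on some $n$-node network.
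\end{lemma}
\begin{proof}
Let $q=\lfloor n/3\rfloor$. Consider the $\binom{2q}{q}^q$ bipartite graphs with parts $\{s_1,\dots,s_q\}$ and $T$, where $|T|=2q$ and every $s_i$ has degree $q$. We weight each of them so that every edge is the unique preferred path between its endpoints.
\begin{itemize}
\item Suppose that $w\oplus w\ne w$ for some $w\in W$. Give every edge weight $w$. By monotonicity, a path with at least two edges has weight at least $w\oplus w\succ w$.
\item Otherwise, choose an antichain $w_1,\dots,w_q$, and give all edges at $s_i$ weight $w_i$. A path from $s_i$ to $T$ with more than one edge visits some $s_j\ne s_i$. Its weight $y$ satisfies $w_i\sqsubseteq y$ and $w_j\sqsubseteq y$. Since $w_j\not\sqsubseteq w_i$, we have $y\ne w_i$, and~\eqref{eq:orders} gives $y\succ w_i$.
\end{itemize}

Fix all tables and addresses. For $i,p\in[q]$, they determine the set $T_{i,p}\subseteq T$ of destinations for which a packet starting at $s_i$ leaves through port $p$. If these tables and addresses are correct for one of our graphs, under any port numbering, then the neighborhood of $s_i$ consists of exactly one node from each $T_{i,p}$. For fixed $i$ these sets are disjoint. By the AM--GM inequality, the number of possible neighborhoods of $s_i$ is at most
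\[
\prod_{p=1}^q|T_{i,p}|\le(2q/q)^q=2^q.
\]
One choice of tables and addresses therefore serves at most $2^{q^2}$ of the graphs. If their total length is always at most $L$, then Lemma~\ref{lem:count} gives
\[
2^{2L+2n}\ge\binom{2q}{q}^q2^{-q^2}\ge\left(\frac{2^q}{2q+1}\right)^q.
\]
Hence $L=\Omega(n^2)$.
\end{proof}

\subsection{Finishing the Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Suppose that the algebra is idempotent and has finite width $k$. Take the forests from Lemma~\ref{lem:forests}. Together they use fewer than $kn$ distinct marks, so we can replace each mark by its rank among them under $\preceq$. Apply Lemma~\ref{lem:labels} to each forest.

The address of a node consists of a unique identifier and its labels in all the forests. Its table consists of the same identifier and its tables in all the forests. The source computes the largest rank on its path to the destination in each forest that connects them. It writes the index of a forest minimizing this rank into the header, and every node then forwards the packet in that forest. By Lemma~\ref{lem:forests}, the route is preferred.

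Since $k$ is a constant, $b=\lceil n^{\eps/2}\rceil$ gives $O(\log n)$-bit addresses and $O(n^\eps)$-bit tables, where we may assume $\eps\le1$. Taking $b=2$ gives $O(\log^2 n)$ bits for both. This proves the first item.

The second item follows from Lemma~\ref{lem:linear}, because addresses of $o(n)$ bits contribute only $o(n^2)$ bits in total.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The $O(\log n)$ bound for monotone selective algebras is proved in~\cite{RGHCB}. If a regular algebra is idempotent and $x\preceq y$, then
\[
y\preceq x\oplus y\preceq y\oplus y=y,
\]
so the algebra is selective. A regular algebra that is not selective is therefore not idempotent, and the second item of Theorem~\ref{thm:main3} applies.
\end{proof}

\end{document}
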